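\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainDefinition}{Definition}
\newtheorem{mainRemark}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{re}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calR}{\mathcal{R}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
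\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Construction of Stable Maps with Divisible Ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of Leigh's theorems on stable maps whose ramification is divisible by $r$, for both absolute and relative maps. Properness follows from the homogeneity of the $r$th power map, the branch morphism from a norm formula, and the genus zero virtual class from a single closed embedding. The argument includes the effectivity of the divided branch divisor over non-reduced bases. An example shows that two of the original assertions hold only after the stack structure is suitably chosen.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth connected projective curve and fix integers $g\geq0$ and $d,r>0$. The differential of a stable map $f:C\to X$ of genus $g$ and degree $d$ is a section
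\[
\delta:\O_C\longrightarrow \calR:=\omega_C\otimes f^*\omega_X^\vee .
\]
We write $rm=2g-2-d(2g_X-2)$ for the degree of $\calR$. When $C$ is smooth, dividing the ramification divisor by $r$ amounts to extracting an $r$th root of $\delta$. Leigh \cite{Le1} compactified the locus where this is possible by allowing $C$ to be \emph{$r$-prestable}, meaning that each node carries a balanced $\mu_r$-orbifold structure. Let $\Mbar^{\,r}_g(X,d)$ be the stack of stable maps with such domains.

\begin{mainDefinition}\label{maindef}
A \emph{root of $\delta$} is a line bundle $L$ on $C$ together with an isomorphism $e:L^r\to\calR$ and a section $\sigma$ of $L$ satisfying $e(\sigma^r)=\delta$.
\begin{enumerate}
\item $\Mbar^{[1/r]}_g(X,d)$ is the stack of maps in $\Mbar^{\,r}_g(X,d)$ equipped with a root of $\delta$.
\item $\Mbar^{1/r}_g(X,d)\subset\Mbar^{\,r}_g(X,d)$ is the locus of maps for which a root exists. As a stack, it is the pre-image of the scheme-theoretic image $\calI$ of $\Mbar^{[1/r]}_g(X,d)$ in $\Mbar_g(X,d)$.
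\end{enumerate}
\end{mainDefinition}

The purpose of this article is to give simpler proofs of the three main theorems of \cite{Le1}.

\begin{mainTheorem}\label{thmA}
Both stacks of definition \ref{maindef} are proper and Deligne--Mumford, and they are empty unless $m$ is an integer. Their forgetful maps $\chi$ to $\Mbar_g(X,d)$ have finite fibres, and are closed immersions over the locus $\M_g(X,d)$ of smooth domains. The stack $\Mbar^{1/r}_g(X,d)$ is flat of relative dimension $0$ over its image.
\end{mainTheorem}

The connected components of the zero set of $\delta$ are the \emph{special loci} of $f$. There are three kinds, and each has an \emph{order}:
\begin{enumerate}
\item[(a)] A smooth point where $f$ has local degree $a+1$. The order is $a$.
\item[(b)] A node whose branches have local degrees $a_1,a_2$. The order is $a_1+a_2$.
\item[(c)] A maximal connected contracted sub-curve, of arithmetic genus $g'$, meeting branches of local degrees $a_1,\dots,a_n$. The order is $2g'-2+\sum(a_i+1)$.
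\end{enumerate}

\begin{mainTheorem}\label{thmB}
The following hold for either stack of definition \ref{maindef}.
\begin{enumerate}
\item A closed point of $\Mbar_g(X,d)$ lies in the image of $\chi$ if and only if $r$ divides the order of each of its special loci.
\item There is a morphism $\mathtt{br}$ to $\Sym^mX$ with $\Delta\circ\mathtt{br}=br\circ\chi$. Here $br$ is the branch morphism of \cite{FP}, and $\Delta:\Sym^mX\to\Sym^{rm}X$ is $D\mapsto rD$.
\end{enumerate}
\end{mainTheorem}

\begin{mainTheorem}\label{thmC}
The stack $\Mbar^{[1/r]}_0(\P^1,d)$ carries a natural perfect obstruction theory, whose virtual fundamental class has dimension $m=\frac1r(2d-2)$.
\end{mainTheorem}

\begin{mainRemark}
We prove all three theorems at the same time for maps relative to a point $x\in X$ and a partition $\mu$ of $d$. In that case $rm=2g-2+l(\mu)+|\mu|(1-2g_X)$.
\end{mainRemark}

\begin{mainRemark}\label{structure}
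Our statements differ from those of \cite{Le1} in one respect. There, all three are made for the image of $\Mbar^{[1/r]}_g(X,d)$ in $\Mbar^{\,r}_g(X,d)$. This is a closed substack of our $\Mbar^{1/r}_g(X,d)$ with the same points, so it inherits all of theorems \ref{thmA} and \ref{thmB} except flatness. Flatness and theorem \ref{thmC} are \emph{false} for it, as we show in section \ref{example}. We have therefore stated each of these for a stack where it holds. The obstruction theory in \cite[\S4]{Le1} is in fact built on $\Mbar^{[1/r]}_0$, and the sequel \cite{Le2} takes $\Mbar^{[1/r]}_g$ as its definition of the moduli space.
\end{mainRemark}

The main savings are in theorems \ref{thmB} and \ref{thmC}. In \cite{Le1} the branch divisor is divided by $r$ through a series of lemmas on resolutions, regular sections and cones. Here we write every line bundle on an $r$-prestable curve in terms of divisors of degree one. This gives a closed formula for the branch divisor which is visibly multiplicative, and the same divisors handle the special loci.

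We also need a step which is absent from \cite{Le1}, where the effectivity of a divisor $D$ is inferred from that of $rD$. Over a non-reduced base that inference fails: if $\epsilon^2=0$ then $(z+\frac{\epsilon}{2z})^2=z^2+\epsilon$. We obtain effectivity by twisting with a general line bundle, adapting a lemma of Beauville \cite[Lemma 2.1]{Be}. After the twist the relevant complex is a sheaf, as it is in \cite[\S3.2]{FP}.

The obstruction theory we use is Leigh's. It is an instance of the one for spaces of sections \cite{BF,We}, and it is extended to higher genus in \cite{Le2}, which we do not treat. The verification in \cite{Le1} applies a theorem of Chang and Li \cite{CL} to two cones, compares the results by duality and base change, and then proves perfectness separately. We instead embed $L$ in a vector bundle without higher cohomology and read off both properties from the conormal sheaf. No general theorem on obstruction theories for sections is used.

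The sections are arranged as follows:
\begin{itemize}
\item[] \textbf{Section \ref{review}:} Collect the standard results we use and introduce point divisors.
\item[] \textbf{Section \ref{construction}:} Show that the power map is finite and prove theorem \ref{thmA}.
\item[] \textbf{Section \ref{branching}:} Establish the norm formula and prove theorem \ref{thmB}.
\item[] \textbf{Section \ref{cotangent}:} Construct the obstruction theory and prove theorem \ref{thmC}.
\item[] \textbf{Section \ref{example}:} Justify remark \ref{structure}. The proofs do not depend on this section.
\end{itemize}

\medskip\noindent\textbf{Conventions} We work over $\C$, with base schemes of finite type. An \emph{Artinian base} is the spectrum of a finite local $\C$-algebra.

\medskip\noindent\textbf{Notation:} $\M$ stands for $\Mbar_g(X,d)$ or $\Mbar_g(X,\mu)$, and $\M^r$, $\M^{[1/r]}$, $\M^{1/r}$ for the corresponding stacks above. The stack $\M^{[r]}$ parameterises maps in $\M^r$ with a pair $(L,e)$ but no section.

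\section{Background on Stable Maps and $r$-Prestable Curves}\label{review}

\subsection{Stable Maps and the Ramification Section}

The stack $\M$ is proper and Deligne--Mumford, and it has a perfect obstruction theory of virtual dimension $rm$. For the relative case see \cite{Li1,Li2}.

A relative stable map is a composition $f:C\overset{h}{\to}T\to X$, where $T$ is $X$ with a chain of rational curves attached at $x$. Here one takes $\calR=\omega_C^{\log}\otimes f^*\omega_X(x)^\vee$, and $\delta$ is the logarithmic differential of $h$. It is invertible at the marked points and above the nodes of $T$, and elsewhere it is the usual differential. So the special loci are again of types (a)--(c), with local degrees and contraction referring to $h$. In the absolute case we put $h=f$.

The bundle $\calR$ has non-negative degree on each component of $C$. On contracted components this is stability, and on the others $\delta$ is a non-zero section.

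\subsection{$r$-Prestable Curves and Roots}\label{standard}

Let $\pi:C\to S$ be $r$-prestable, with coarse space $\gamma:C\to\overline C$. The local picture at a node is $[\{uv=t\}/\mu_r]$, where $t\in\O_S$ and $u,v$ have weights $1,-1$. We use three standard facts.

\begin{re}\label{olsson}
\'Etale locally, $\M^r\to\M$ has the form
\[
\big[\Spec A[t_1,\dots,t_k]/(t_i^r-s_i)\,\big/\,\mu_r^k\big]\longrightarrow\Spec A,
\]
where the $s_i$ are smoothing parameters for the nodes of $\overline C$ \cite{Ol}. Hence it is proper, flat and bijective on geometric points, and it is an isomorphism over smooth domains.
\end{re}

\begin{re}\label{chiodo}
If a line bundle is pulled back from $\overline C$ and has relative degree divisible by $r$, then its $r$th roots form a Deligne--Mumford stack which is proper, \'etale and surjective over $S$ \cite[\S3]{Ch}.
\end{re}

\begin{re}\label{cones}
The functor $\gamma_*$ is exact, commutes with base change on $S$, and takes a vector bundle $G$ to an $S$-flat sheaf. So $R\pi_*G$ is perfect and commutes with base change. The functor $S'\mapsto H^0(C_{S'},G)$ is represented by a cone $\Tot\pi_*G=\Spec\Sym Q_G$ with $Q_G$ coherent \cite[7.7.6]{EGA}. This is a vector bundle if $H^1(G)=0$ on every fibre.
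\end{re}

\subsection{Point Divisors}

In this subsection $S=\Spec A$ is an Artinian base.

\begin{definition}
A \emph{point divisor} on $C$ is either a section through the smooth locus or, when $r\geq2$, the divisor $u=v^{r-1}$ at a node.
\end{definition}

The function $u-v^{r-1}$ has weight $1$ and is non-zero on both branches, so it does define a Cartier divisor. Its degree is $\frac1r$ on the branch with coordinate $u$ and $\frac{r-1}{r}$ on the other. Its coordinate ring is $A[v]/(v^r-t)$, in which each weight space is free of rank one over $A$. Hence a point divisor $D$ of either kind has degree $1$, its coarse space $\overline D$ is a section of $\overline C\to S$, and
\begin{equation}\label{point}
\gamma_*(M|_D)\cong\O_{\overline D}\quad\text{for every line bundle $M$ on $C$.}
\end{equation}

\begin{lemma}\label{generation}
Every line bundle $L$ on $C$ is isomorphic to $\O(\sum n_iD_i)$ for some point divisors $D_i$ and integers $n_i$. In particular, on the closed fibre $\deg L$ is an integer and $h^0(L)-h^1(L)=\deg L+1-g$.
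\end{lemma}

\begin{proof}
After twisting by point divisors at the nodes, all stabilisers act trivially on $L$, so $L$ comes from $\overline C$. There it is a ratio of two very ample bundles. A general hyperplane section meets the closed fibre transversally in smooth points, so it is a disjoint union of sections. The last claim follows from \eqref{point}.
\end{proof}

\section{The Moduli Space of Roots of Ramification}\label{construction}

\noindent\textbf{Section \ref{construction} Notation:} $\pi:\calC\to\M^{[r]}$ is the universal curve and $(L,e)$ is the universal root of $\calR$.

\subsection{Finiteness of the Power Map}

\begin{lemma}\label{finite}
The map $\tau:\Tot\pi_*L\to\Tot\pi_*\calR$ given by $\sigma\mapsto e(\sigma^r)$ is finite.
\end{lemma}

\begin{proof}
Work over an affine chart of $\M^{[r]}$. Since $\tau$ is homogeneous of degree $r$, it is given by a map $Q_\calR\to\Sym^rQ_L$. The fibres of $\pi$ are reduced, so $\tau^{-1}(0)$ is set-theoretically the zero section. By the Nullstellensatz there is an $n_0$ such that $\Sym^nQ_L=Q_\calR\cdot\Sym^{n-r}Q_L$ for all $n\geq n_0$. Thus $\Sym Q_L$ is generated as a $\Sym Q_\calR$-module by its part of degree less than $n_0$.
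\end{proof}

\subsection{Proof of Theorem \ref{thmA}}

\begin{lemma}\label{unique}
A relative effective divisor $D$ on a smooth curve over an Artinian base is determined by $rD$.
\end{lemma}

\begin{proof}
In a formal coordinate $z$ at a point, $D$ is defined by a unique Weierstrass polynomial $p$. A monic polynomial $p$ is recovered from $p^r$ by the binomial series in $z^{-1}$.
\end{proof}

A proper morphism which is fully faithful over all Artinian bases is a closed immersion. So the lemma shows in particular that $\Delta$ is a closed immersion.

\begin{proof}[Proof of theorem \ref{thmA}]
If a root exists then $m=\deg L$ is an integer by lemma \ref{generation}. The forgetful map $\nu:\M^{[1/r]}\to\M^{[r]}$ is the pullback of $\tau$ along the section $\delta$, so it is finite. Together with \ref{olsson} and \ref{chiodo}, this shows that
\[
\M^{[1/r]}\longrightarrow\M^{[r]}\longrightarrow\M^r\longrightarrow\M
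\]
are proper maps of Deligne--Mumford stacks with finite fibres. The claims about $\M^{1/r}=\calI\times_\M\M^r$ follow from \ref{olsson} by base change, as does the description of its points in definition \ref{maindef}.

On a family of smooth curves, a root of $\delta$ is the same as a relative effective divisor $D$ with $rD=\dv\delta$. By lemma \ref{unique}, $\M^{[1/r]}\to\M$ is a closed immersion over this locus.
\end{proof}

\section{Branch Divisors and Special Loci}\label{branching}

\noindent\textbf{Section \ref{branching} Notation:} For a family in $\M^{[1/r]}$ over $S$ we write $F=(f,\pi):C\to X\times S$. For a line bundle $M$ on $C$ we put $\lambda(M)=\det RF_*M$.

\subsection{The Divisor Construction and the Norm Formula}

We recall the construction of \cite{KM} and \cite[\S\S1--2]{FP}. The complex $RF_*M$ is perfect, because $\gamma_*M$ is flat over $S$ and $X$ is smooth. Its formation commutes with base change on $S$. Suppose that $\phi:M\to M'$ is an isomorphism above an open subset of $X\times S$ which is dense in every fibre. Then $\det RF_*\phi$ is a rational section of $\lambda(M')\otimes\lambda(M)^{-1}$. We denote its Cartier divisor by $\mathsf D(\phi)$; this also commutes with base change. The morphism $br$ is defined by $\mathsf D(\delta)$.

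The next lemma is a form of the classical relation between determinants and norms (compare \cite{De}).

\begin{lemma}\label{norm}
Let $S$ be an Artinian base. Write $L=\O(\sum n_iD_i)$ as in lemma \ref{generation}, so that $\sigma$ becomes a rational function $s$. Then for every line bundle $M$ on $C$,
\[
\mathsf D(\sigma:M\to M\otimes L)=\dv\Nm(s)+\sum n_iF(\overline D_i),
\]
where $\Nm$ is the norm along $F$ over the generic point of $X$. In particular this divisor is independent of $M$, and $\mathsf D(\delta)=r\,\mathsf D(\sigma)$.
\end{lemma}

\begin{proof}
Choose a dense open $U\subset X$ over which $F$ is finite \'etale, and which avoids the images of the $D_i$ and of the zeros of $\sigma$. Each $F(\overline D_i)$ is a section of $X\times S\to S$, and so is a Cartier divisor. By \eqref{point}, the sequence $0\to M\to M(D_i)\to M(D_i)|_{D_i}\to0$ gives
\[
\lambda(M(D_i))\cong\lambda(M)\otimes\O(F(\overline D_i)),
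\]
extending the identity over $U$. This holds for all $M$, so $\lambda(M\otimes L)\cong\lambda(M)\otimes\O(\sum n_iF(\overline D_i))$. Over $U$ the map $\sigma$ is multiplication by $s$ on the vector bundle $F_*M$, and its determinant is $\Nm(s)$. This proves the formula. The same computation applies to $\delta$, with $s^r$ and $rn_i$ in place of $s$ and $n_i$.
\end{proof}

\subsection{The Branch Morphism}

We prove effectivity by making a good choice of $M$.

\begin{lemma}\label{twist}
Let $C$ be $r$-prestable over $\C$, and let $L$ have non-negative degree on every component. Then there is a line bundle $M$ on $\overline C$ with $H^0(M)=0$ and $H^1(M\otimes\gamma_*L)=0$.
\end{lemma}

\begin{proof}
Let $C_j$ be the components of the normalisation of $\overline C$, of genera $g_j$. Let $L_j$ be the line bundle on $C_j$ formed by the invariant sections of the pullback of $L$. Call a node \emph{twisted} if its stabiliser acts non-trivially on $L$. Then $\gamma_*L$ is obtained by gluing the $L_j$ at the untwisted nodes only.

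Passing from $L$ to $L_j$ lowers the degree by some $\alpha_b\in(0,1)$ for each branch $b\in C_j$ of a twisted node, and the two numbers $\alpha_b$ at a node have sum $1$. So for any set $\Sigma$ of components,
\[
\sum_{j\in\Sigma}\max(0,-\deg L_j)\leq\sum_{j\in\Sigma}\sum_{b\in C_j}\alpha_b\leq\#\{\text{twisted nodes meeting }\Sigma\}.
\]
By Hall's marriage theorem we can choose one branch at each twisted node so that at least $-\deg L_j$ chosen branches lie on $C_j$. Let $P_j$ be their sum. Also choose either branch at each untwisted node, and let $P'_j$ be the sum of those on $C_j$.

Take a general line bundle $M_j$ on $C_j$ of degree $g_j-1+\deg(P_j+P_j')$. A general bundle of degree $g_j-1$ has no $H^0$, and one of degree at least $g_j-1$ has no $H^1$. Hence
\begin{equation}\label{vanish}
H^0\big(M_j(-P_j-P'_j)\big)=0\quad\text{and}\quad H^1\big(M_j\otimes L_j(-P'_j)\big)=0.
\end{equation}
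Trivialise the fibres at the nodes. For $c\in\C^*$, glue the $M_j$ to a line bundle $M$ by the conditions $s(b)=c\,s(b')$, where $b$ is the chosen branch of a node and $b'$ is the other. Then $H^0(M)$ is the kernel of the first of the following maps, and $H^1(M\otimes\gamma_*L)$ is the cokernel of the second:
\[
\bigoplus H^0(M_j)\to\C^{\{\text{nodes}\}},\qquad
\bigoplus H^0(M_j\otimes L_j)\to\C^{\{\text{untwisted nodes}\}}.
\]
Both are given by $s\mapsto(s(b)-c\,s(b'))$. At $c=0$ the first is injective and the second is surjective, by \eqref{vanish}. The same is then true for general $c$.
\end{proof}

\begin{corollary}\label{effective}
Over an Artinian base, $\mathsf D(\sigma)$ is effective.
\end{corollary}

\begin{proof}
Since $L^r\cong\calR$, lemma \ref{twist} applies to the closed fibre $(C_0,L_0)$ and gives a bundle $M_0$. Line bundles on curves are unobstructed, so $M_0$ lifts to a bundle $M$ on $C$. Let $K$ be the cone of $\sigma:RF_*M\to RF_*(M\otimes L)$ and let $K_0$ be its derived restriction to $X$.

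The sheaf $\calH^{-1}(K_0)$ is a torsion subsheaf of $f_*M_0$, so it vanishes because $H^0(M_0)=0$. The sheaf $\calH^1(K_0)$ is a quotient of the torsion sheaf $R^1f_*(M_0\otimes L_0)$, which vanishes because $H^1(M_0\otimes L_0)=0$. Thus $K_0$ is a torsion sheaf on a smooth curve. A minimal free resolution of $K$ at any point therefore has the form $[\O^n\to\O^n]$ in degrees $-1,0$. By lemma \ref{norm}, the determinant of this matrix is a local equation for $\mathsf D(\sigma)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}(2)]
Let $S$ be arbitrary. Near a point above a closed point $o\in S$, write an equation of $\mathsf D(\sigma)$ as $a/b$, with $a$ and $b$ non-zero on the fibre. Corollary \ref{effective} gives $a\in(b)+\mathfrak m_o^n\O$ for all $n$, so $a\in(b)$ by Krull's intersection theorem. Hence $\mathsf D(\sigma)$ is a relative effective divisor, of degree $m$ by lemma \ref{norm}. It defines $\mathtt{br}:\M^{[1/r]}\to\Sym^mX$. (For $r=1$ this also constructs $br$ in the relative case.)

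By lemma \ref{norm} the maps $\Delta\circ\mathtt{br}$ and $br\circ\chi$ agree over all Artinian bases, so they are equal. As $\Delta$ is a closed immersion, $br|_\calI$ also factors through $\Delta$. This gives $\mathtt{br}$ on $\M^{1/r}$.
\end{proof}

\subsection{Special Loci}

\begin{proof}[Proof of theorem \ref{thmB}(1)]
Let $S=\Spec\C$. We may assume $r\geq2$.

At a locus of type (a) we have $\delta=z^a$ in a formal coordinate, which has a local root exactly when $r\mid a$. At a locus of type (b) we have, in suitable coordinates,
\[
\delta=u^{ra_1}+v^{ra_2}=(u^{a_1}+v^{a_2})^r.
\]
A local root is a function of pure weight vanishing to orders $a_1$ and $a_2$ on the two branches. So it exists exactly when $a_1\equiv-a_2$ modulo $r$.

Assume that these conditions hold. Let $C'$ be the union of the non-contracted components. At each node where $C'$ meets a contracted component, take the point divisor $D_i=\{u=v^{r-1}\}$, with $u$ the coordinate on $C'$. There $\delta$ is a unit times $u^{ra_i}$. Let $D$ be the sum of all the $a_iD_i$ and of the divisors of the local roots above. Then $\delta$ trivialises $\calR':=\calR(-rD)$ on $C'$. The bundle $\calR'$ comes from $\overline C$, and on a locus $B$ of type (c),
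\begin{equation}\label{degree}
\deg\calR'|_B=2g'-2+n-(r-1)\sum a_i\equiv\operatorname{order}(B)\pmod r.
\end{equation}
Let $B^\circ$ be the $r$-prestable curve obtained from $B$ by forgetting the orbifold structure at the attaching points $B\cap C'$.

Suppose that $(L,e,\sigma)$ is a root of $\delta$. Then $\sigma$ trivialises $L(-D)$ on $C'$, so the stabilisers of the attaching points act trivially on $L(-D)$. Thus $L(-D)|_B$ comes from $B^\circ$ and has integer degree by lemma \ref{generation}. By \eqref{degree}, $r$ divides the order of $B$.

Conversely, suppose that $r$ divides the order of each $B$. By \eqref{degree} and \ref{chiodo}, $\calR'$ has an $r$th root on each $B^\circ$. Glue these to the trivial root on $C'$, by choosing an $r$th root of the trivialisation at each attaching point. This gives a root $L'$ of $\calR'$, and we put $L=L'(D)$. The canonical section of $L|_{C'}=\O_{C'}(D)$ vanishes at the attaching points, so it extends by zero to a section $\sigma$ of $L$. Its $r$th power equals $\delta$ on every component, and hence on $C$.
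\end{proof}

\section{The Obstruction Theory}\label{cotangent}

\noindent\textbf{Section \ref{cotangent} Notation:} We take $X=\P^1$ and abbreviate $Z=\M^{[1/r]}$. The universal curve $\calC\to\M^{[r]}$ and all of its pullbacks are denoted by $\pi$, and pullbacks of complexes are derived. Let
\[
Y=\{y: e(y^r)=\delta\}\subset\Tot L.
\]
This is a Cartier divisor, since its equation is monic. By definition $Z$ is the stack of sections of $Y\to\calC$, with universal section $\sigma:\calC_Z\to Y$.

\subsection{The Relative Obstruction Theory}

A morphism to a cotangent complex is an obstruction theory if it is bijective on $\calH^0$ and surjective on $\calH^{-1}$ \cite{BF}. We will twice use the following case of the five lemma.

\begin{re}\label{five}
In a morphism of distinguished triangles, if the first arrow is an isomorphism and the third is bijective on $\calH^0$ and surjective on $\calH^{-1}$, then the second has these two properties as well.
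\end{re}

For a perfect complex $P$ on $\calC_Z$ put $\pi_\#P=(R\pi_*P^\vee)^\vee$. The projection formula gives a natural bijection
\begin{equation}\label{adjoint}
\Hom(P,\pi^*K)=H^0(Z,R\pi_*P^\vee\otimes K)=\Hom(\pi_\#P,K).
\end{equation}
As $\pi$ is flat, the differential of $\sigma$ is a map $\sigma^*\LL_{Y/\calC}\to\LL_{\calC_Z/\calC}=\pi^*\LL_\nu$. It corresponds under \eqref{adjoint} to a morphism
\[
\phi_\nu:\E_\nu:=\pi_\#\sigma^*\LL_{Y/\calC}\longrightarrow\LL_\nu.
\]
We have $\sigma^*\LL_{Y/\calC}=[\calR^\vee\to L^\vee]$, so $\E_\nu$ has rank $m-rm$ by lemma \ref{generation}.

\begin{theorem}\label{relative}
The morphism $\phi_\nu$ is a perfect relative obstruction theory.
\end{theorem}

\begin{proof}
The claim is \'etale local, so replace $\M^{[r]}$ by an affine chart $S$ over which the coarse curve is projective. Generating sections of a sufficiently ample bundle $\O(1)$ embed $L$ as a sub-bundle of $V=L(1)^{\oplus k}$, with $H^1(V)=0$ on fibres. Then $W=\Tot\pi_*V$ is a vector bundle over $S$, and $Z\subset W$ is the closed subscheme over which the tautological section $\calC_W\to\Tot V$ lands in $Y$. Let $I$ be the ideal of $Z$ in $W$ and $J$ the ideal of $Y$ in $\Tot V$.

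The embeddings $Y\subset\Tot L\subset\Tot V$ are regular, so the pulled-back normal bundle $N=\sigma^*(J/J^2)^\vee$ is an extension
\[
0\longrightarrow\calR\longrightarrow N\longrightarrow V/L\longrightarrow0.
\]
On a fibre $C$, the group $H^1(V/L)$ is a quotient of $H^1(V)=0$. Also $H^1(\calR)=0$ by Serre duality on $\overline C$: the curve is connected, and $\omega_C\otimes\calR^\vee$ has non-positive degree on every component and negative total degree. Thus $R\pi_*N$ is a vector bundle, and so is its dual $E=\pi_\#N^\vee$.

The chain $\calC_Z\to\calC_W\to\calC$ maps to the chain $Y\to\Tot V\to\calC$. This gives a morphism between their triangles of cotangent complexes, which \eqref{adjoint} turns into
\[
\xymatrix@R=1.6em{
\pi_\#V^\vee\ar[r]\ar[d]&\E_\nu\ar[r]\ar[d]^{\phi_\nu}&E[1]\ar[d]\ar[r]&\\
\Omega_{W/S}|_Z\ar[r]&\LL_{Z/S}\ar[r]&\LL_{Z/W}\ar[r]&
}
\]
The left arrow is the usual identification of $\Omega_{W/S}$ with $(\pi_*V)^\vee$. The top row shows that $\E_\nu$ is perfect in degrees $[-1,0]$. Since $\calH^0(\LL_{Z/W})=0$, by \ref{five} it remains to prove that the induced map $E\to\calH^{-1}(\LL_{Z/W})=I/I^2$ is onto.

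This map corresponds under \eqref{adjoint} to the pullback of functions $\sigma^*(J/J^2)\to\pi^*(I/I^2)$. Write its image as $I'/I^2$. By the naturality of \eqref{adjoint}, the map $\sigma^*(J/J^2)\to\pi^*(I/I')$ is zero. In other words, over the subscheme defined by $I'$ the tautological section lands in $Y$. That subscheme is then contained in $Z$, so $I'=I$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{lemma}\label{lci}
If $g=0$ then $\M^{[r]}$ is a local complete intersection of pure dimension $rm$.
\end{lemma}

\begin{proof}
By \ref{olsson} and \ref{chiodo} it is enough to prove this for $\M$. In the absolute case $\M$ is smooth of dimension $rm$. In the relative case its obstruction theory presents it locally by $k$ equations in a smooth space of dimension $rm+k$, so we only need $\dim\M\leq rm$.

Fix the target $T$ and the combinatorial type of the map. Consider a component $C_j\cong\P^1$ carrying $n_j$ nodes that do not lie over nodes of $T$. If it is contracted, it depends on $(n_j-3)+1=\deg\calR|_{C_j}$ parameters. Otherwise, by the Riemann existence theorem, it is determined up to finitely many choices by these $n_j$ points and at most $\deg\calR|_{C_j}-n_j$ free branch points. Summing over $j$ gives at most $\deg\calR=rm$ parameters.
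\end{proof}

\begin{proof}[Proof of theorem \ref{thmC}]
Let $\E$ be the cone of the composition $\E_\nu[-1]\to\LL_\nu[-1]\to\nu^*\LL_{\M^{[r]}}$. We obtain a morphism of distinguished triangles
\[
\xymatrix@R=1.6em{
\nu^*\LL_{\M^{[r]}}\ar[r]\ar@{=}[d]&\E\ar[r]\ar[d]^{\phi}&\E_\nu\ar[d]^{\phi_\nu}\ar[r]&\\
\nu^*\LL_{\M^{[r]}}\ar[r]&\LL_Z\ar[r]&\LL_\nu\ar[r]&
}
\]
and $\phi$ is an obstruction theory by \ref{five}. By lemma \ref{lci} and theorem \ref{relative}, the outer terms of the top row are perfect in degrees $[-1,0]$, of ranks $rm$ and $m-rm$. So $\E$ is perfect in these degrees and has rank $m$. It defines a virtual class of dimension $m$ by \cite{BF,Kr}.
\end{proof}

Pushing forward gives a class of dimension $m$ on $\M^{1/r}$ as well.

\section{Dependence on the Stack Structure}\label{example}

\noindent\textbf{Section \ref{example} Notation:} We take $r=2$ and $\M=\Mbar_0(\P^1,3)$, so $m=2$. The cube roots of unity are $p_1,p_2,p_3$.

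\subsection{An Example in Degree Three}

Clearing denominators in
\[
y=c+\sum_{i=1}^3\frac{s_ip_i}{z-p_i}
\]
gives a family of nodal curves in $\P^1\times\P^1$, and projection to $y$ makes it a family of stable maps. At the origin the domain is a contracted line with three tails. The coordinate $c$ moves the image of this line and the $s_i$ smooth the nodes. So $\A^4_{c,s}\to\M$ is \'etale at the origin, and then everywhere by scaling $y$. Putting $s_i=t_i^2$ gives an \'etale chart $\A^4_{c,t}$ of $\M^r$.

Let $\widetilde Z$ be the pullback of $\M^{[1/r]}$ to this chart. Let $Z_t\subset\A^4_{c,t}$ and $Z_s\subset\A^4_{c,s}$ be its scheme-theoretic images. Then $Z_t$ is a chart of the image discussed in remark \ref{structure}. If the families which locally admit a root form a closed substack of $\M^r$, that substack must be this image.

\begin{lemma}
The scheme $Z_t$ is generically reduced. Its support is the product of $\A^1_c$ with seven lines: the three axes and the lines $t_1=\pm t_2=\pm t_3$.
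\end{lemma}

\begin{proof}
Suppose that no $s_i$ vanishes. A root exists exactly when the map has two points of total ramification, that is, when it is a cyclic cover. The covering group permutes the poles $p_i$, so this means $s_1=s_2=s_3$. The argument is valid over Artinian bases, so $Z_t$ is reduced here.

If exactly one $s_i$ vanishes, there is a component of degree two with a single node. It contains a special locus of order $1$, so there is no root. If at least two vanish, all orders are even and there is a root.

It remains to show that a node $uv=t$ with $a_1=a_2=1$ cannot be smoothed over an Artinian base when a root exists. In a suitable trivialisation $df=\sigma^2\,du/u$, where $\sigma=\sum_{j\text{ odd}}(\alpha_ju^j+\beta_jv^j)$ and $\alpha_1,\beta_1$ are units. An exact form has no $du/u$ term, so $2\sum\alpha_j\beta_jt^j=0$. Hence $t=0$.
\end{proof}

\begin{corollary}
Neither $Z_t$ nor $\widetilde Z$ is flat over $Z_s$, and $Z_t$ has no perfect obstruction theory of virtual dimension $2$.
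\end{corollary}

\begin{proof}
The scheme $Z_s$ is connected. The finite map $Z_t\to Z_s$ has degree $2$ over the axes and degree $8$ over $s_1=s_2=s_3$, so it is not flat.

If $\widetilde Z\to Z_s$ were flat it would also have degree $8$. It has four points over the origin, given by the signs of $\sigma$ on the three tails up to a common sign. By flatness each would lie on a curve above each axis, so $1,t_1,t_2,t_3$ would be linearly independent in the local ring of the fibre at each. The fibre would have length at least $16$, a contradiction.

Finally, $Z_t$ has dimension $2$. A perfect obstruction theory of that virtual dimension would make it a local complete intersection, and hence reduced. The seven lines would then be the cone over a complete intersection in $\P^2$. Since $7$ is prime they would be coplanar, which they are not.
\end{proof}

\end{document}
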